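\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1}}

\title{The Weisfeiler-Leman dimension of graphs\\ of clique-width at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has clique-width at most $3$ if it can be built, using three labels, by disjoint unions, relabelings, and complete joins between labels. We prove that the ordinary Weisfeiler-Leman algorithm distinguishes such a graph from every graph not isomorphic to it, so the Weisfeiler-Leman dimension of this class is equal to~$2$. This was known for the subclass of distance-hereditary graphs, while the general estimates in terms of rank width give the bound~$10$. We also show that, for every $d\ge 2$, the $d$-dimensional algorithm identifies all colored graphs of a hereditary class once it identifies those without splits.
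\end{abstract}

\section{Introduction}

The Weisfeiler-Leman algorithm (WL) computes an isomorphism-invariant coloring of the pairs of vertices of a graph. Its $d$-dimensional version, the $d$-dim WL, does the same for $d$-tuples, the ordinary WL being the case $d=2$. We say that the $d$-dim WL \emph{identifies} a graph $X$ if every graph in which each color occurs as often as in $X$ is isomorphic to~$X$. The WL-dimension of a class of graphs is the least $d$ for which all its members are identified. The class of all graphs has infinite dimension~\cite{CFI}. The exact value is known for few classes; it equals $2$ for the interval graphs~\cite{EPT} and, by a recent result, for the planar graphs~\cite{GMRV}.

Grohe and Neuen~\cite{GN} proved that the graphs of rank width at most $k$ have WL-dimension at most $3k+4$, and Kalampakas~\cite{Kal} lowered this to $3k+1$. The same bounds hold for clique-width, which is never smaller than rank width~\cite{OS}. For the graphs of rank width at most $1$, that is, the distance-hereditary graphs, Gavrilyuk, Nedela, and Ponomarenko~\cite{GNP} showed that the dimension is exactly~$2$. Every distance-hereditary graph has clique-width at most~$3$~\cite{GR}. The converse is far from true: the pentagon, the hexagon, the house, and the gem all have clique-width~$3$, and the class is closed under substituting graphs for vertices. The bound of \cite{Kal} gives dimension at most $10$ for this larger class. Our main result determines the dimension.

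\begin{maintheorem}\label{thm:main}
The WL-dimension of the class of graphs of clique-width at most $3$ is equal to~$2$. The same is true if the graphs carry arbitrary vertex colorings.
\end{maintheorem}

Thus the ordinary WL tests isomorphism on this class, a problem for which a special algorithm was designed in~\cite{DER}. Theorem~\ref{thm:main} also lowers from $3$ to $2$ the bound of \cite{HLPR} for the graphs of twin-width at most~$1$: these have component twin-width at most $2$ (see \cite{HLPR}), and hence clique-width at most $3$ \cite{BCL}.

The first step of the proof works for every hereditary class and every dimension. A \emph{split} of a graph~\cite{Cun} is a partition of its vertices into two sets, each of size at least~$2$, such that the edges between them form a complete bipartite graph, possibly empty.

\begin{maintheorem}\label{thm:split}
Let $d\ge2$, and let $\fK$ be a class of graphs closed under taking induced subgraphs. Suppose that the $d$-dim WL identifies all vertex colorings of those graphs $X\in\fK$ for which neither $X$ nor its complement has a split. Then it identifies all vertex colorings of all graphs in~$\fK$.
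\end{maintheorem}

A distance-hereditary graph with at least four vertices always has a split, so the upper bound of \cite{GNP} is a special case of this theorem too. Theorem~\ref{thm:split} is an analog of the reduction to $3$-connected graphs in \cite{KN,KPS} and of the use of modular decomposition in~\cite{GGP}. Together, the two theorems give dimension at most $2$ for every graph whose split-free induced subgraphs have clique-width at most~$3$. We do not know whether Theorem~\ref{thm:main} remains true for clique-width $4$, and we do not improve the bounds for larger width.

To prove Theorem~\ref{thm:main}, we decompose a graph from the top of its expression, as in the algorithms of \cite{CHLRR,DER}. The difficulty is that this decomposition depends on the choice of a root vertex, and fixing the root uses one of the three variables available to WL. We show that every part of the decomposition can nevertheless be recognized from the colors on the sides of triangles through the root. In most cases this is done by counting walks, an idea used in \cite{KPS} to detect cut vertices. There remain two cases in which the next step is not determined by the root. In one of them we prove that the root is not needed to compare labels, unless the graph is the pentagon; in the other we change the root.

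Section~\ref{sect:pre} collects the definitions. Theorem~\ref{thm:split} is proved in Section~\ref{sect:splits}. Section~\ref{sect:systems} sets up the decomposition relative to a root, and Section~\ref{sect:two} deals with the two cases just mentioned. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sect:proof}.

\section{Graphs, coherent configurations, clique-width}\label{sect:pre}

\subsection{Notation}
Graphs are finite, simple, and vertex colored, and isomorphisms preserve colors. For a graph $X$ with vertex set $\Omega$, we write $M$ for its adjacency matrix, $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex, and $X[Z]$ for the subgraph induced by $Z\subseteq\Omega$. Two disjoint sets are \df{complete} (\df{anticomplete}) to each other if all (no) edges between them are present. A vertex is \df{homogeneous} to a set if it is complete or anticomplete to it. A \df{module} is a set to which every outside vertex is homogeneous; it is trivial if it has at most one element or equals~$\Omega$. The \df{co-components} of $Z$ are the components of the complement of $X[Z]$.

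A partition of $\Omega$ is \df{equitable} if, for any classes $P$ and $Q$, all vertices of $P$ have the same number of neighbors in~$Q$. In this case, two components of $X$ that meet a common class meet the same classes, and in proportional numbers of vertices.

The \df{frontier} of $\Delta\subseteq\Omega$ consists of the vertices of $\Delta$ with a neighbor outside~$\Delta$. The set $\Delta$ is \df{simply attached} if all vertices of its frontier have the same neighbors outside~$\Delta$. Equivalently, $\rho(\Delta)\le1$, where $\rho(\Delta)$ is the rank over $\mathbb F_2$ of the $\Delta\times(\Omega\setminus\Delta)$ submatrix of~$M$. The function $\rho$ is symmetric and submodular~\cite{OS}. The \df{sides} of splits are the simply attached sets $\Delta$ with $2\le|\Delta|\le|\Omega|-2$.

\subsection{The WL coloring}
We write $X\equiv_dX'$ if the $d$-dim WL does not distinguish $X$ and~$X'$. By \cite{CFI,Hel}, this holds if and only if Duplicator wins the bijective game with $d+1$ pairs of pebbles on $X$ and~$X'$.

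Denote by $r(u,v)$ the stable color given by WL to the pair $(u,v)$. The color classes form the coherent configuration of the graph, see~\cite{CP}. The color $r(u,v)$ determines $r(v,u)$, $r(u,u)$, the vertex colors of $u$ and $v$, and the distance between them. We will use the following \df{coherence} property: if $X\equiv_2X'$ (possibly $X=X'$) and $r(u,v)=r(u',v')$, then there is a bijection $w\mapsto w'$ from $\Omega$ onto $\Omega'$ such that
\begin{equation}\label{eq:coh}
r(u,w)=r(u',w')\quad\text{and}\quad r(w,v)=r(w',v').
\end{equation}
In particular, for each vertex $\alpha$, the partition of $\Omega$ by the values of $r(\alpha,\cdot)$ is equitable, and its parameters depend only on $r(\alpha,\alpha)$. A \df{parabolic} is an equivalence relation on $\Omega$ that is a union of color classes. The same colors define a parabolic in every $X'\equiv_2X$.

\subsection{Clique-width}
A \df{$3$-expression}~\cite{CO} builds a graph whose vertices are marked by $1,2,3$. The operations are: creating a vertex, disjoint union, changing a mark $i$ to $j$ everywhere, and adding all edges between the vertices marked $i$ and those marked~$j\ne i$. A graph has clique-width at most $3$ if it is built by a $3$-expression; vertex colors play no role here.

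A partition of $Z\subseteq\Omega$ into nonempty classes is \df{constructible} if it is the partition by the final marks of some $3$-expression for $X[Z]$. Clearly, restrictions and coarsenings of constructible partitions are constructible. We reserve the word \df{labels} of $Z$ for the classes of the relation ``to have the same neighbors outside $Z$''. A set is a \df{piece} if its partition into labels is constructible. Thus $K\subseteq Z$ is a piece whenever some constructible partition of $Z$, restricted to $K$, refines the labels of~$K$.

A \df{join} of a partition $\mu$ of $Z$ is a pair of distinct classes complete to each other. Let $F(\mu)$ be the graph obtained from $X[Z]$ by deleting the edges of all joins of~$\mu$.

\begin{lemma}\label{lm:top}
A piece $Z$ with $|Z|\ge2$ has a constructible partition $\mu$ that refines its labels and for which $F(\mu)$ is disconnected. Every component of $F(\mu)$ is a piece.
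\end{lemma}
\begin{proof}
Take a $3$-expression witnessing that $Z$ is a piece, and let $\mu$ be the partition by marks just after the last disjoint union. All edges added later belong to joins of $\mu$, and these joins can be added immediately after the union. So $\mu$ is constructible and $F(\mu)$ is disconnected. If $K$ is a component of $F(\mu)$, then the neighbors outside $K$ of a vertex of $K$ depend only on its $\mu$-class.
\end{proof}

\section{Splits}\label{sect:splits}
Fix $d\ge2$. A graph $X$ is \df{critical} if the $d$-dim WL does not identify $X$, but identifies every coloring of every proper induced subgraph of~$X$. The complement of a critical graph is critical, and complete and edgeless graphs are not critical.

\begin{lemma}\label{lm:contract}
A critical graph has no parabolic $e$, other than the equality and $\Omega\times\Omega$, whose classes are all simply attached.
\end{lemma}
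\begin{proof}
Suppose that $e$ is such a parabolic of $X$, and let $X'\equiv_dX$. By coherence, the classes of the corresponding parabolic $e'$ are simply attached, and $r(v,v)$ determines whether $v$ lies in the frontier of its class. In a winning position of Duplicator, corresponding pairs of pebbled vertices have equal colors~$r$.

Let $(v,v')$ be a winning position. As long as one pair of pebbles lies in the classes of $v$ and $v'$, Duplicator's bijections map one class onto the other and preserve frontiers. So she wins on the two classes with their frontiers colored, returning to $(v,v')$ whenever no pebbles are left. Since $X$ is critical, the two classes are isomorphic by a map preserving frontiers.

Contract each class to a vertex, colored by the isomorphism type of the class together with its frontier. Two such vertices are adjacent if there is an edge between the classes. Duplicator wins on the contracted graphs by keeping pebbles on representatives. Indeed, her bijection $h\colon\Omega\to\Omega'$ preserves the sizes of classes. Hence every component of the bipartite multigraph with edges $(ve,\,h(v)e')$, $v\in\Omega$, is regular, and she can play a perfect matching of this multigraph.

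The contraction of $X$ is a colored proper induced subgraph of $X$, as one sees by choosing representatives in the nonempty frontiers. Therefore the two contractions are isomorphic. The edges between two adjacent classes are exactly the pairs of their frontier vertices, so this isomorphism lifts to an isomorphism from $X$ onto~$X'$. Thus $X$ is identified, a contradiction.
\end{proof}

\begin{lemma}\label{lm:side}
Let $X$ be connected, and let $\Delta$ be a side of a split of the least possible size. Suppose that $|\Delta|\ge3$, and let $\alpha$ lie in the frontier of~$\Delta$. Then $\Delta$ is a union of classes of every equitable partition having $\{\alpha\}$ as a class.
\end{lemma}
\begin{proof}
Put $\Gamma=\Omega\setminus\Delta$, and let $S$ and $T$ be the frontiers of $\Delta$ and~$\Gamma$. Since $T=N(\alpha)\cap\Gamma$, for each class $P$ the set $P\cap\Gamma$ is contained in $T$ or disjoint from it. Put $\varphi(P)=|P\cap\Gamma|/|P|$.

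Let $Q$ be a class meeting $\Gamma\setminus T$, and let $P$ be a class adjacent to~$Q$. All edges from $Q\cap\Gamma$ to $P$ end in $P\cap\Gamma$, so $\varphi(Q)\le\varphi(P)$ by equitability. Following shortest paths to $T$, we see that $\varphi$ attains its maximum on a class $P_0$ with $\varnothing\ne P_0\cap\Gamma\subseteq T$. As $|\Gamma|\ge|\Omega|/2$ and $\varphi(\{\alpha\})=0$, we have $\varphi(P_0)>1/2$. Hence a vertex of $\Delta$ lies in $S$ if and only if it has more than $|P_0|/2$ neighbors in~$P_0$. So for each class $P$, the set $P\cap\Delta$ is contained in $S$ or disjoint from it.

Let $\Delta_0$ be the union of the classes contained in $\Delta$, and suppose that $\Delta_1=\Delta\setminus\Delta_0$ is nonempty. A vertex of $\Gamma$ is adjacent either to no vertex of $\Delta_0$ or exactly to $S\cap\Delta_0$, which is a union of classes. Every vertex of $\Delta_1$ shares its class with a vertex of $\Gamma$, and so has the same property. Thus $\Delta_0$ is simply attached, and $\Delta_0=\{\alpha\}$ by minimality.

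Put $S_1=S\cap\Delta_1$ and $N_1=N(\alpha)\cap\Delta_1$. Suppose that both sets are nonempty, and let $P$ and $Q$ be classes meeting $S_1$ and $N_1$, respectively. Then $P\cap\Delta$ is complete to $Q\cap\Gamma$. We claim that $P\cap\Gamma$ is complete to $Q\cap\Delta$ (cf.\ \cite[Lemma~3.6]{GN}). Otherwise $P\ne Q$, and these two sets are anticomplete. Comparing the numbers of neighbors in $Q$ of the vertices of $P\cap\Delta$ and of $P\cap\Gamma$, we find that $P\cap\Gamma$ is complete to $Q\cap\Gamma$. Then $Q\cap\Gamma$, and hence all of $Q$, is complete to $P$, a contradiction. By the claim, $P\subseteq N(\alpha)$ and $Q\cap\Delta\subseteq S$.

Thus either $S_1=N_1$, or one of these sets is empty. In both cases $\Delta_1$ is simply attached. Since $|\Delta_1|=|\Delta|-1\ge2$, this contradicts minimality.
\end{proof}

\begin{proposition}\label{prop:critical}
A critical graph is connected and has no split.
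\end{proposition}
\begin{proof}
Let $X$ be critical. Applying Lemma~\ref{lm:contract} to the components and to the classes of twins, we see that $X$ is connected and has no twins. Applying it to the pairs formed by a pendant vertex and its neighbor, we see that $X$ has no pendant vertices. (Twins and pendant vertices are the two reductions of~\cite{GNP}.) So no side of a split has size~$2$.

Suppose that $X$ has a split, and let $m$ be the least size of a side; then $3\le m\le|\Omega|/2$. Distinct sides $\Delta$ and $\Delta'$ of size $m$ are disjoint. Indeed, otherwise the sets $\Delta\cap\Delta'$, $\Delta\cup\Delta'$, $\Delta\setminus\Delta'$, and $\Delta'\setminus\Delta$ are nonempty and proper. By submodularity and connectedness, $\rho$ equals $1$ on each of them. Then $\Delta\cap\Delta'$ or $\Delta\setminus\Delta'$ is a smaller side.

Let $s$ be the set of pairs $(\alpha,v)$ lying in a side of size $m$ that is a union of classes of $r(\alpha,\cdot)$. Membership in $s$ depends only on $r(\alpha,v)$. By Lemma~\ref{lm:side}, two vertices $v$ and $w$ lie in a common side of size $m$ if and only if $(\alpha,v),(\alpha,w)\in s$ for some~$\alpha$. So these sides and the remaining singletons are the classes of a parabolic, contrary to Lemma~\ref{lm:contract}.
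\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
A counterexample with the fewest vertices is critical. Apply Proposition~\ref{prop:critical} to it and to its complement.
\end{proof}

\section{Systems of blocks}\label{sect:systems}
Fix a graph $X$ and a vertex $\alpha$, the \df{root}. A \df{copy} of $(X,\alpha)$ is a pair $(X',\alpha')$ with $X'\equiv_2X$ and $r(\alpha',\alpha')=r(\alpha,\alpha)$; the case $X'=X$ is allowed. The \df{types} of a vertex and of a pair are
\[
c(v)=r(\alpha,v),\qquad \tau(v,w)=\bigl(c(v),\,r(v,w),\,c(w)\bigr),
\]
and similarly in every copy. By \eqref{eq:coh}, the following holds.
\begin{itemize}
\item[(K)] If $v$ and $v'$ are vertices of the same type in two copies, then there is a bijection $w\mapsto w'$ between the vertex sets such that $\tau(v,w)=\tau(v',w')$.
\end{itemize}

A \df{system} at $\alpha$ is a set of types of pairs which defines, in every copy, an equivalence relation on a subset of the vertices. Its classes, called \df{blocks}, must satisfy two conditions:
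\begin{itemize}
\item[(B1)] any two blocks, in the same copy or not, contain vertices of a common type;
\item[(B2)] there is a function $f$ such that $M(y,w)=f(\tau(v,y),c(w))$ whenever $v$ and $w$ lie in a block and $y$ lies outside it.
\end{itemize}
For example, taking all types gives the trivial system, whose blocks are the whole vertex sets.

By (K) and (B1), all blocks contain the same number of vertices of each type. Moreover, the types partition every block $Z$ into an equitable partition of $X[Z]$, with the same parameters for all blocks. A subset of $Z$ is \df{definable} if it is a union of classes of this partition; it then has a counterpart in every block. By (B2), the labels of a block are definable, and their counterparts are the labels of the other blocks. The number of outside vertices adjacent to exactly a given set of labels is also the same for all blocks. We call a system \df{uniform} if any two of its blocks induce graphs that are isomorphic by a map taking each label to its counterpart.

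A \df{subdivision} of a system is a set of types of pairs which defines, in every copy, a partition of each block into \df{subblocks}. We require that the adjacency of two vertices in different subblocks of one block be a function of their types. By (K), subblocks sharing a type contain the same number of vertices of each type. This divides the subblocks into \df{families}. Each family is a system, and all blocks contain the same number of subblocks from it.

\begin{lemma}\label{lm:glue}
If all families of a subdivision are uniform, then the original system is uniform.
\end{lemma}
\begin{proof}
Given blocks $Z$ and $Z'$, match their subblocks within each family, and let $v\mapsto v'$ be the union of label-preserving isomorphisms between matched subblocks. For each $v\in Z$, its subblock contains a vertex $v_0$ of type $c(v')$, and $v_0$ has the same neighbors outside this subblock as~$v$. In particular, $v$ and $v_0$ lie in the same label of $Z$, so our map preserves the labels of~$Z$. If $v$ and $w$ are in different subblocks, then $M(v,w)=M(v_0,w_0)$. The latter equals the adjacency of $v'$ and $w'$, which have the same types as $v_0$ and~$w_0$.
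\end{proof}

Suppose that the blocks have two labels, $A$ and~$B$. Denote by $X^\circ[Z]$ the graph obtained from $X[Z]$ by interchanging edges and nonedges inside~$A$. The system is \df{transparent} if, for $v$ and $w$ in one block, the label of $w$ is determined by $c(v)$ and $r(v,w)$.

\begin{lemma}\label{lm:walks}
Given a system, define a graph $F$ on each block $Z$ in one of the following ways:
\begin{itemize}
\item[$(1)$] delete from $X[Z]$ the edges between some fixed pairs of disjoint definable sets that are complete to each other;
\item[$(2)$] put $F=X^\circ[Z]$, assuming that the system has two labels and is transparent.
\end{itemize}
Then the components of the graphs $F$ form a subdivision.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the space of families of $Z\times Z$ matrices, one for each block of each copy, of the form
\[
L(v,w)=a\bigl(c(v),r(v,w)\bigr)+b\bigl(c(v),c(w)\bigr),
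\]
where the real functions $a$ and $b$ do not depend on the block. It contains the identity matrices. We check that $\mathcal L$ is closed under right multiplication by three kinds of matrices.

First, let $G(y,w)$ be a function of $c(y)$ and $c(w)$. By (K), the entry $(LG)(v,w)$ depends only on $c(v)$ and~$c(w)$.

Second, let $M_Z$ be the adjacency matrix of $X[Z]$, and put $a_y=a(c(v),r(v,y))$. By (B2),
\[
(LM_Z)(v,w)=\sum_{y\in\Omega}a_yM(y,w)-\sum_{y\notin Z}a_yf(\tau(v,y),c(w))+\sum_{y\in Z}b(c(v),c(y))M(y,w).
\]
By \eqref{eq:coh}, the first sum depends only on $c(v)$ and $r(v,w)$. By (K), applied to $v$ and to $w$ respectively, the other two depend only on $c(v)$ and~$c(w)$.

Third, in case (2), let $D$ be the diagonal indicator matrix of~$A$. The condition $w\in A$ is determined by $c(w)$, and also by $c(v)$ and $r(v,w)$. So $LD\in\mathcal L$.

The adjacency matrix of $F$ has the form $M_Z-G$ in case (1). In case (2) it equals $M_Z+D(J-I-2M_Z)D$, where $J$ is the all-ones matrix. Hence all its powers belong to~$\mathcal L$. So the existence of a walk from $v$ to $w$ in $F$ depends only on $\tau(v,w)$. Finally, if $v$ and $w$ are in different components of $F$, then their adjacency in the original graph is determined by their types.
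\end{proof}

\section{Two symmetric cases}\label{sect:two}
Throughout this section, $X$ has no split and no nontrivial module, and is not a pentagon. We fix a system at $\alpha$ and a block $Z$ in $(X,\alpha)$. In both cases we compare $Z$ with a block of another copy $(X,\alpha^*)$ of the same graph.

\subsection{Comparing labels without the root}

\begin{proposition}\label{prop:transparent}
Suppose that $Z$ has two labels $A$ and $B$, and that $X^\circ[Z]$ has at least two components, all containing the same types. Then the system is transparent.
\end{proposition}
\begin{proof}
Let $Z_1,Z_2,\dots$ be the components, and put $A^i=A\cap Z_i$ and $B^i=B\cap Z_i$. These sets are nonempty. The edges of $X$ between different components are exactly the pairs of vertices of~$A$. Every vertex of $B^i$ is connected to $A^i$ by a path whose other vertices lie in~$B^i$.

Put $Y=\Omega\setminus Z$. Divide $Y$ into the sets $Y_A$, $Y_B$, $Y_{AB}$, and $Y_0$ of vertices adjacent to $A$ only, to $B$ only, to both, and to neither. Since $Z_1$ is not a side of a split,
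\begin{equation}\label{eq:outB}
Y_B\cup Y_{AB}\ne\varnothing .
\end{equation}

Assume that the system is not transparent. By (K), there are $u,v,w\in Z$ with $r(u,v)=r(u,w)$ such that $v$ has the label of $u$ and $w$ does not. By \eqref{eq:coh}, there is a vertex $\alpha^*$ with $r(\alpha^*,u)=r(\alpha,u)$ and $r(\alpha^*,w)=r(\alpha,v)$. In the copy $(X,\alpha^*)$, the vertices $u$ and $w$ lie in one label of a block~$Z^*$. Rename them $a\in A$ and $b\in B$. We mark by a star the sets associated with $Z^*$; each of them has the same size as its unstarred version.

\case{Step 1. $Z\cup Z^*=\Omega$.}
We first show that a module $I$ of $X[Z]$ meeting both $A$ and $B$ equals~$Z$. Suppose that $I$ meets $A^i$ and $B^j$, and that there is an index $l\notin\{i,j\}$. The vertices of $A^l$ are not homogeneous to $I$, so $A^l\subseteq I$. Since $B^j$ is anticomplete to $Z_l$, every vertex of $Z_l$ with a neighbor in $I$ belongs to~$I$. So $Z_l\subseteq I$, and repeating the argument with $i=j=l$ gives $I=Z$. If no such $i,j,l$ exist, then we may assume that $I\cap A\subseteq A^1$ and $I\cap B\subseteq B^2$. Then $A^2$ is complete to $I$, and $B^1$ is anticomplete to~$I$. So every vertex of $A^2$ has a neighbor in $B$, while a vertex of $I\cap A$ has none. This is impossible, since $A^1$ and $A^2$ contain the same types.

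If $Z\cap Z^*$ lay in one label of $Z^*$, it would be a proper module of $X[Z]$ containing $a$ and~$b$. So it meets both labels of~$Z^*$. A vertex outside $Z\cup Z^*$ is homogeneous to $\{a,b\}$, hence to $Z$, and hence to $Z\cup Z^*$. Thus $Z\cup Z^*$ is a module, which proves Step~1. From now on, $Y\subseteq Z^*$ and $Y^*\subseteq Z$.

\case{Step 2. $Y_0=\varnothing$.}
Otherwise some $y\in Z$ has no neighbor in $Z^*$, and in particular none in~$Y$. By \eqref{eq:outB}, $y\in A$, say $y\in A^1$. So $Y=Y_B\cup Y_0$, and therefore no vertex of $Y^*$ is adjacent to~$A^*$. Since $y$ is complete to $A\setminus A^1$, we have $A^2\subseteq Y^*$ and $a\in A^1$. As $A^2$ is complete to $a$, it follows that $a,b\in B^*$ and that $A^2$ is complete to~$B^*$. Hence $Y_B\subseteq A^*$. Since $B$ is complete to $Y_B$, this gives $B\subseteq Z^*$. Now every vertex of $A^2$ is adjacent to $b$, so every vertex of $A$ has a neighbor in~$B$. In particular $y$ has a neighbor in $Z^*$, a contradiction.

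\case{Step 3. $Y_{AB}=\varnothing$.}
Otherwise some $y\in Z$, say $y\in Z_1$, is complete to~$Z^*$. Then $B\cap Z^*\subseteq B^1$. If $y\in B^1$, then $Z\cap Z^*\subseteq Z_1$, so the vertices of $A^2$ lie outside $Z^*$ and are adjacent to $a$ but not to $b$, which is impossible. Thus $y\in A^1$. As $y$ is complete to $Y$, we have $Y_B=\varnothing$, and hence $Y_A\ne\varnothing$.

A vertex of $B^2$ lies in $Y^*$ and is not adjacent to $b$, so it lies in~$Y_A^*$. Consequently $a,b\in B^*$ and $A^*\subseteq Y_{AB}\cup A^2$. The vertices of $Y^*_{AB}$ are adjacent to $Y_A$ and to $b$, so they lie in~$A^1$. Thus $Y^*_{AB}$ and $A^*\cap A^2$ are disjoint subsets of $A\setminus\{a\}$, and
\[
|A|=|A^*|\le|Y^*_{AB}|+|A^*\cap A^2|<|A|,
\]
a contradiction.

\case{Step 4. $Y_A=\varnothing$.}
Otherwise both $Y^*_A$ and $Y^*_B$ are nonempty, and their neighborhoods in $Z^*$ are complementary. Looking at their neighbors in $Y$, we see that these two sets are $P=Y^*\cap A$ and $Q=Y^*\cap B$, in some order. So every vertex of $Z^*$ is complete to one of $P,Q$ and anticomplete to the other.

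If $a$ and $b$ were complete to $Q$, then $P\cup Q$ would lie in the component of~$a$. A vertex of $B$ in another component would then be adjacent to neither $P$ nor~$Q$. So $b$ is complete to $P$, say $P\subseteq A^1$. Then $A^2$ is complete to $P$ and anticomplete to~$Q$. Some vertex of $B^2$ has a neighbor in~$A^2$. This vertex is not in $Q$ and is anticomplete to $P$, so it is complete to~$Q$. Hence $Q\subseteq B^2$, and therefore $B^1$ is complete to~$P$. Thus every vertex of $B^1$ has a neighbor in $A$, while the vertices of $Q$ have none. This is impossible, since $B^1$ contains all types occurring in~$B$.

\case{Step 5.}
Now $Y=Y_B$ is a module, so $Y=\{x\}$ and $B=N(x)$. Let $Z_1$ be a smallest component, and put $p=|A^1|$ and $q=|B^1|$. Then $|A|=\kappa p$ and $|B|=\kappa q$ for some $\kappa\ge2$. Since all types of $Z$ occur in $Z_1$, we have:
\begin{itemize}
\item[($*$)] a vertex of $A$ is nonadjacent to at most $p-1$ other vertices of $A$; a vertex of $B$ has at most $p$ neighbors in $A$ and at most $q-1$ in~$B$.
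\end{itemize}
By (K), the vertex of $Y^*$ has diagonal color $r(x,x)$. Choose $x^*\in Z_1$ of the same type as that vertex, and redefine $B^*=N(x^*)$ and $A^*=\Omega\setminus N[x^*]$. Since $r(x^*,x^*)=r(x,x)$, there is a bijection taking $A$ to $A^*$ and $B$ to $B^*$ that preserves the numbers of neighbors in these sets. In particular, ($*$) holds for $A^*$ and~$B^*$.

Suppose that $x^*\in A^1$. Then $A\setminus A^1\subseteq B^*$ and $(B\setminus B^1)\cup\{x\}\subseteq A^*$. A vertex of $B^2$ has at most $q$ neighbors in $A^*$, so $(\kappa-1)p\le q$ by~($*$). A vertex of $Z_1\cap A^*$ would be nonadjacent to all vertices of $B\setminus B^1$, of which there are at least $q\ge p$. Hence $A^*=(B\setminus B^1)\cup\{x\}$, and $x^*$ is complete to~$B^1$. A vertex of $A^2$ of the same type as $x^*$ lies in $B^*$ and has $q$ neighbors in $A^*$, so $q\le p$. Thus $p=q$ and $\kappa=2$. Now $|A^*|=q+1$ gives $p=q=1$, and $X$ is a pentagon, a contradiction.

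Suppose that $x^*\in B^1$. Then $x\in B^*$ and $Z\setminus Z_1\subseteq A^*$. A vertex of $B^1$ is anticomplete to $Z_2$, so it cannot lie in $A^*$ by~($*$). Hence the set $P=A^1\cap B^*$ has $(\kappa-1)q$ vertices. They are complete to $A\setminus A^1$, so ($*$) gives $\kappa=2$, $|P|=q$, and $A^*=Z_2\cup(A^1\setminus P)$. Let $\hat x\in B^2$ have the type of~$x^*$. It is nonadjacent to $p-q$ vertices of $A^2$ and to the $p-q$ vertices of $A^1\setminus P$. Thus $2(p-q)\le p-1$, that is, $p-q<q$.

The number of neighbors in $A^*$ equals $q$ for $x$, equals $p$ for the vertices of $P$, and is at most $p-q$ for the other vertices of~$B^*$. Two vertices of $B$, namely $x^*$ and $\hat x$, have exactly $q$ neighbors in $A$, so the same must hold for $B^*$ and~$A^*$. This forces $p=q$. Then every vertex of $B^*$ has $0$ or $p$ neighbors in $A^*$, and hence every vertex of $B$ has $0$ or $p$ neighbors in~$A$. So $A^1$ is a module and $p=q=1$. Again $X$ is a pentagon, a contradiction.
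\end{proof}

\subsection{Changing the root}

\begin{lemma}\label{lm:three}
Let $\mu=\{A_1,A_2,B\}$ be a partition of a piece as in Lemma~\ref{lm:top}, and let $\{A_1,A_2\}$ be its only join. Let $K$ be a component of $F(\mu)$ with three labels. Then, after possibly interchanging $A_1$ and $A_2$, the set $A_1\cap K$ consists of one vertex, and this vertex is complete to $B\cap K$.
\end{lemma}
\begin{proof}
The labels of the piece $K$ are $A_1\cap K$, $A_2\cap K$, and $B\cap K$. Lemma~\ref{lm:top} applied to $K$ must give this same partition. Deleting the edges between the first two labels leaves $K$ connected, so one of them, say $A_1\cap K$, is complete to $B\cap K$. Then $A_1\cap K$ is a module of~$X$.
\end{proof}

\begin{proposition}\label{prop:root}
Suppose that $Z$ is a piece with two labels $A$ and $B$, and that $X[Z]$ is connected. Let $\mu=\{A_1,A_2,B\}$ be as in Lemma~\ref{lm:top}, with $\{A_1,A_2\}$ as its only join. Assume that $A_1$ is not definable, and that a component $K$ of $F(\mu)$ meets both $A_1$ and~$A_2$. Then one of the following holds:
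\begin{itemize}
\item[$(1)$] some subdivision partitions $Z$ into at least two pieces;
\item[$(2)$] for some $u\in Z$, the sets $A_1$, $A_2$, and $B$ are unions of classes of $r(u,\cdot)$.
\end{itemize}
\end{proposition}
\begin{proof}
The set $D=B\cap K$ is nonempty, since $K$ is connected in $F(\mu)$. Another component of $F(\mu)$ meets $A$, since $X[Z]$ is connected. So $K$ has three labels. By Lemma~\ref{lm:three}, we may assume that $A_1\cap K=\{u\}$ and $N(u)\cap Z=A_2\cup D$. Put $R=A_1\setminus\{u\}$. Then $A_1$ is a co-component of $A$, and so is $A_2$ if $A_2\not\subseteq K$.

If $R$ were empty, then $A_2\not\subseteq K$, and $u$ would be the only vertex of $A$ adjacent to all the others. This would make $A_1$ definable. So $R\ne\varnothing$. Since $A_1$ is not definable, some co-component $C\subseteq A_2$ of $A$ contains the same types as $A_1$, in proportional numbers. Here $|C|\ge|A_1|$, because a vertex of the type of $u$ is nonadjacent to $|A_1|-1$ other vertices of~$A$.

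\case{Case 1. $R$ is anticomplete to $B$.}
Then $R$ is a module, so $|A_1|=2$. Every co-component of $A$ containing the types of $A_1$ is therefore a nonadjacent pair, in which one vertex has $|D|$ neighbors in $B$ and the other has none.

All vertices of $A$ with a neighbor in $B$ lie in~$K$. This is clear if $A_2\subseteq K$. Otherwise $A_2=C$ has only one such vertex, and $K$ must contain it. Since $X[Z]$ is connected, it follows that $B=D$. So in each of our pairs, one vertex is complete to $B$ and the other is anticomplete to it. The pairs and the rest of $Z$ form a subdivision. The pairs are pieces, and so is the rest, since its labels are unions of its intersections with $A$ and~$B$. Thus (1) holds.

\case{Case 2. Some $w\in B$ has a neighbor in $R$.}
Note that $w\notin D$. We first show that
\begin{equation}\label{eq:A2}
\text{some vertex of $B\setminus D$ has a neighbor in $A_2$.}
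\end{equation}
Suppose not, and let $U$ be the set of vertices of $Z$ of the type of~$u$. Each of them has $|D|$ neighbors in $B$, so $U\cap C$ is complete to~$D$. Some vertex of the type of $w$ has a neighbor in $C$, and thus lies in~$D$. It has at least $|U\cap C|+1$ neighbors in $U$, whereas $w$ has at most $|U\cap A_1|\le|U\cap C|$. This contradiction proves \eqref{eq:A2}. In particular $A_2\not\subseteq K$, so $A_2$ is a co-component of~$A$.

Let $O$ be the set of vertices outside $Z$ adjacent to $A$, and let $P$ be the set of those adjacent to $B$ but not to~$A$. Put $W=\Omega\setminus N[u]$. Then $N(u)$ is the disjoint union of $A_2$, $D$, and $O$, and
\begin{equation}\label{eq:DR}
N(v)\cap W=P\ \text{ for all }v\in D,\qquad R\text{ is complete to }A_2\cup O.
\end{equation}

Let $\alpha^*$ be any vertex with $r(\alpha^*,u)=r(\alpha,u)$, and let $Z^*$ be the block of $u$ in $(X,\alpha^*)$. Let $A^*$ and $B^*$ be its labels, with $u\in A^*$. Define $O^*$ and $P^*$ as above, and put
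\[
A_2^*=N(u)\cap A^*,\qquad D^*=N(u)\cap B^*,\qquad R^*=A^*\cap W.
\]
The bijection from (K) maps each unstarred set onto its starred version. It preserves degrees and the numbers of common neighbors with~$u$. So a vertex of $D^*$ has exactly $|P^*|$ neighbors in $W$, and these must form~$P^*$. Hence $R^*$ is anticomplete to $D^*$, and counting common neighbors with $u$ shows that $R^*$ is complete to $A_2^*\cup O^*$. Thus \eqref{eq:DR} holds for the starred sets too. We show that they coincide with the unstarred ones.

Suppose that $D^*\cap D=\varnothing$. Then $D^*\subseteq A_2\cup O$ is complete to $R$, so $R\subseteq P^*$. Hence $A_2^*$ is anticomplete to $R$, and so $A_2^*\subseteq D$. By symmetry, $R^*\subseteq P$ and $A_2\subseteq D^*$. The vertex in \eqref{eq:A2} lies in $W$ and has a neighbor in $D^*$, so it lies in~$P^*$. But it lies in $B$, and so is adjacent to $R^*\subseteq P\cap A^*$. This contradicts the definition of~$P^*$.

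Thus $D^*$ meets $D$, and hence $P^*=P$. The vertices of $A_2\cup O$ have neighbors in $R\subseteq W\setminus P$, so they are not in~$D^*$. Therefore $D^*=D$ and $A_2^*\cup O^*=A_2\cup O$. Choose $a\in A_2\cap K$ with a neighbor in~$D$. Then $N(a)\cap W=R$, and $a$ is complete to $R^*$, so $R^*=R$.

Since $A_2^*$ is complete to $O^*$, the co-component $A_2$ is contained in one of these two sets. If $A_2\subseteq O^*$, then $a$ lies outside $Z^*$ and has a neighbor in $D^*$, so it is complete to~$B^*$. But $B^*\setminus D^*$ is a nonempty subset of $W\setminus R^*$, a contradiction. Thus $A_2^*=A_2$ and $O^*=O$. Finally, $Z$ is connected, contains $u$, and avoids the set $O^*\cup P^*$ of all outside neighbors of~$Z^*$. So $Z\subseteq Z^*$, and hence $Z^*=Z$.

Now let $r(u,v)=r(u,v_1)$. By \eqref{eq:coh}, we can choose $\alpha^*$ so that the type of $(u,v_1)$ at $\alpha^*$ equals the type of $(u,v)$ at~$\alpha$. If $v$ lies in $Z$, $A_2$, or $R$, then $v_1$ lies in the corresponding starred set, which is the same set. Thus (2) holds.
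\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

\begin{proposition}\label{prop:main}
Let $X$ be a graph that has no split and no nontrivial module, and is not a pentagon. If a system at some root $\alpha$ has a block $Z\ne\Omega$ in $(X,\alpha)$ that is a piece, then the system is uniform.
\end{proposition}
\begin{proof}
We use induction on $|Z|$, for all roots and systems at once. The case $|Z|=1$ is clear, so let $|Z|\ge2$. By Lemma~\ref{lm:glue} and induction, it suffices to find a subdivision each of whose families contains a piece properly contained in~$Z$. Call such a subdivision \emph{good}.

If $X[Z]$ is disconnected, then its components form a good subdivision by Lemma~\ref{lm:walks}(1). So let $X[Z]$ be connected, and take $\mu$ as in Lemma~\ref{lm:top}. If all classes of $\mu$ are definable, then the components of $F(\mu)$ form a good subdivision, again by Lemma~\ref{lm:walks}(1). Assume that they are not. The labels of $Z$ are definable, and there are at least two of them, since $Z$ is not a module. So $Z$ has exactly two labels $A$ and $B$, and we may write $\mu=\{A_1,A_2,B\}$, where $A_1\cup A_2=A$ and neither $A_1$ nor $A_2$ is definable. At most one of $A_1$ and $A_2$ is complete to $B$, because $A$ is not a module.

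If $A_1$ were complete to both $A_2$ and $B$, then it would lie in the definable set of vertices of $A$ adjacent to all other vertices of~$Z$. This set is a module, so it would be a single vertex and would equal~$A_1$. This is impossible, and the same applies to~$A_2$. Hence $\mu$ has exactly one join, and up to symmetry there are three cases.

\case{Case 1. The join is $\{A_1,B\}$.}
The set $A^+$ of vertices of $A$ complete to $B$ is definable, so it contains a vertex of~$A_2$. Hence $B$ lies in one component of $F(\mu)$, and there is another component $K\subseteq A$, which is a piece. Delete from $X[Z]$ the edges between $A^+$ and~$B$. By Lemma~\ref{lm:walks}(1), the components of the resulting graph form a subdivision, and $K$ is one of them. Keep the family of $K$, and merge all other subblocks of each block into one. In $Z$, the merged subblock contains $B$, and its labels are unions of its intersections with $A$ and~$B$. So it is a piece, and we obtain a good subdivision.

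\case{Case 2. The join is $\{A_1,A_2\}$, and no component of $F(\mu)$ meets both $A_1$ and $A_2$.}
Then $X^\circ[Z]$ is disconnected, and every union of its components is a piece. The partition by types is equitable for $X^\circ[Z]$, so two components contain the same types or no common type. If not all components contain the same types, then grouping them by their sets of types gives a partition into definable sets, which is a good subdivision. Otherwise the system is transparent by Proposition~\ref{prop:transparent}, and the components form a good subdivision by Lemma~\ref{lm:walks}(2).

\case{Case 3. The join is $\{A_1,A_2\}$, and a component of $F(\mu)$ meets both $A_1$ and $A_2$.}
Apply Proposition~\ref{prop:root}. Its first alternative gives a good subdivision. In the second one, the set $Z$ and its labels are unions of classes of $r(u,\cdot)$. So there is a system at the root $u$ with one block in each copy, the block in $(X,u)$ being~$Z$. Condition (B2) holds because $r(u,y)$ determines the number of neighbors of $y$ in each label. The classes of $\mu$ are definable for this new system. So it has a good subdivision, and is uniform.

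Any block $Z'$ of the original system, in a copy $(X',\alpha')$, contains a vertex $u'$ of the same type as~$u$. Then $(X',u')$ is a copy of $(X,u)$. By (K), its block in the new system is $Z'$, with the same correspondence of labels. Hence the original system is uniform too.
\end{proof}

We can now prove Theorem~\ref{thm:main}. The union of two disjoint triangles has clique-width $2$, and the $1$-dim WL does not distinguish it from the hexagon. So the dimension of the class is at least~$2$.

For the upper bound, let $X$ be a counterexample with the fewest vertices. It is critical for $d=2$. By Proposition~\ref{prop:critical}, both $X$ and its complement are connected, and $X$ has no split. Hence $X$ has no nontrivial module, since such a module either is a side of a split or misses only an isolated or dominating vertex. Also, $X$ is not a pentagon. Indeed, a graph equivalent to a colored pentagon is a pentagon, and \eqref{eq:coh} applied to a pair of adjacent vertices gives an isomorphism. Thus Proposition~\ref{prop:main} applies to~$X$.

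It suffices to find a root at which the trivial system is uniform, for then every $X'\equiv_2X$ is isomorphic to~$X$. By Lemma~\ref{lm:glue} and Proposition~\ref{prop:main}, we only need a subdivision of this system that partitions $\Omega$ into at least two pieces. Apply Lemma~\ref{lm:top} to the piece~$\Omega$. Since $X$ and its complement are connected, we have $\mu=\{A_1,A_2,B\}$, with $\{A_1,A_2\}$ as the only join.

Suppose first that no component of $F(\mu)$ meets both $A_1$ and~$A_2$. Then the union of the components meeting $A_1$ is simply attached, so either it or its complement is a single vertex~$\alpha$. Similarly, if a component $K$ meets both sets and contains one of them, then $\Omega\setminus K$ is simply attached, and so is a single vertex~$\alpha$. In both situations $N(\alpha)$ is a class of~$\mu$. Hence $\{\alpha\}$ and $\Omega\setminus\{\alpha\}$ are pieces, and they form the required subdivision at the root~$\alpha$.

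In the remaining situation, a component $K$ meets both $A_1$ and $A_2$ and contains neither. Then $K$ has three labels. By Lemma~\ref{lm:three}, we may assume that $A_1\cap K=\{u\}$ and $N(u)=A_2\cup(B\cap K)$. The common neighbors of $u$ and a vertex of $B\setminus K$ lie in $A_2\setminus K$. So the nonempty set $R=A_1\setminus\{u\}$ consists exactly of the nonneighbors of $u$ having at least $|A_2|$ common neighbors with it. Furthermore, $A_2$ consists of the neighbors of $u$ that are complete to~$R$. Thus the classes of $\mu$ are definable at the root~$u$. By Lemma~\ref{lm:walks}(1), the components of $F(\mu)$ form the required subdivision. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
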